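# A short proof of the all-order expansion of the Bayesian–frequentist hybrid estimator

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Yuan (2009) expands, to every order, an estimator that treats some parameters by a Bayes rule and the rest by likelihood maximization. We give a short, self-contained proof that reduces the problem to one polynomial equation. The printed theorem needs corrections to both its coefficients and its hypotheses. We make them and show by counterexamples that they are needed.

## 1. Introduction

Let $x_1,\dots,x_n$ be i.i.d. with density $f(x|\theta)$. The parameter $\theta=(\alpha,\beta)$ lies in an open set $\Theta=\Lambda\times\Omega\subset\mathbb R^{d_1}\times\mathbb R^{d_2}$. For a prior $\pi$ and a loss $W$, put
$$G_n(\alpha',\beta)=\int_\Lambda W(\alpha'-\alpha)\,\pi(\theta)\prod_i f(x_i|\theta)\,d\alpha .$$
Yuan's estimator [11, (2.1)] jointly minimizes $G_n$ in $\alpha'$ and maximizes it in $\beta$. We call $\theta_n=(\check\alpha,\hat\beta)$ a *hybrid estimator* if
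$$\hat\beta\ \text{ maximizes }\ \inf_{\alpha'}G_n(\alpha',\beta),\qquad \check\alpha\ \text{ minimizes }\ G_n(\cdot,\hat\beta).\tag{1}$$
Every saddle point of $G_n$ satisfies (1). Other readings of the definition are treated in Section 5.

**Previous results.** Stochastic expansions of maximum likelihood estimators are classical; see Chibisov [3] and Bhattacharya and Ghosh [1]. Johnson [7] expanded posterior distributions. Gusev [5] expanded Bayes estimators and posterior modes to every order for a scalar parameter; see also Burnashev [2]. Yano [9] treats general losses to second order, assuming localization.

Yuan's main result [11, Theorem 2.4] expands $\sqrt n(\theta_n-\theta_0)$ with remainder $O_p(n^{-k/2})$ for every $k$. His is the only proof we know. It expands in turn the posterior mode, the posterior density and the Bayes estimator, and then substitutes these expansions into one another. This takes about twenty pages of multi-index algebra, with the analytic estimates referred to [5].

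**What is new.**

1. *A direct proof.* After a linear change of coordinates, the two optimality conditions become a single polynomial equation, "$y+\text{higher-order terms}=0$". One contraction estimate then gives all orders at once. No auxiliary estimator is analysed, and no result of [5] or [11] is used. The whole proof, including localization, is in Sections 3 and 4.
2. *A corrected statement.* The printed theorem is false, already for the normal model, so it cannot be proved verbatim. Theorem 1 keeps its scope: every order, all dimensions, unbounded parameter sets, and the same priors and losses. It corrects the coefficients and adds three hypotheses, none of which can be dropped (Section 5).

The tools are standard. Localization uses Hellinger affinities as in [6], tests built from nets as in [8], and Sobolev's inequality as in [10]. Step 3 uses a penalization in the spirit of Ekeland [4]. Step 5 is the classical inversion of an estimating equation [1, 3].

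## 2. Statement

Fix $k\ge1$ and a compact set $K\subset\Theta$. Bounds hold for large $n$, uniformly in the true value $\theta_0\in K$. Positive constants $C,c$ may change from line to line, also in exponents. Write $l=\log f$.

We use the following parts of Yuan's conditions (B1)–(B10). We make explicit that $f$ and $\pi$ are positive where their logarithms are differentiated, and that identifiability includes the boundary.

- **(Y1)** $f(x|\cdot)$ is continuous on $\bar\Theta$, and $l(x|\cdot)$ is $C^{k+2}$ on $\Theta$. Distinct points of $\bar\Theta$ give distinct measures. The affinity $\operatorname{aff}(\theta)=\int\sqrt{f(x|\theta)f(x|\theta_0)}\,dx$ is at most $C|\theta-\theta_0|^{-c}$.
- **(Y2)** $\mathbb E_\theta|\nabla l|^3$ and $\mathbb E_\theta|\nabla^jl|^{k+1}$, $1\le j\le k+1$, are locally bounded. The Fisher information $I(\theta)$ is positive definite and has at most polynomial growth.
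- **(Y3)** $\pi$ is $C^k$, positive on $K$, and has at most polynomial growth. It may depend on $\beta$.
- **(Y4)** $W\ge0$ is convex and has at most polynomial growth. Near $0$, $W(v)=\sum_jv_j^{a_j}$ with even integers $a_j\ge2$.

The three added hypotheses are these.

- **(R1)** $\Lambda$ and $\Omega$ are convex.
- **(R2)** $\Gamma(x)=\sup_{|\theta-\theta_0|\le c}|\nabla^{k+2}l(x|\theta)|$ satisfies $\mathbb E\,\Gamma^{(k+1)/2}\le C$. This is Yuan's (B4)(c) with the supremum inside the expectation.
- **(R3)** $\mathbb E_\theta|\nabla_\beta l|^m$ has at most polynomial growth for some $m>\max(1,d_2)$. For $d_2\le1$ this follows from (Y2).

### The coefficients

Put $\varepsilon=n^{-1/2}$, $I=I(\theta_0)$, and
$$\mu_j=\mathbb E\nabla^jl(x|\theta_0),\qquad \Delta_j=\varepsilon\sum_i\big(\nabla^jl(x_i|\theta_0)-\mu_j\big),\qquad \rho_j=\nabla^j\log\pi(\theta_0).$$
As usual $\mu_1=0$ and $\mu_2=-I$. Indeed, (Y2) and Vitali's theorem make $\nabla f$ and $\nabla^2f$ continuous in $L^1$, so $\int f=1$ can be differentiated twice. Fatou's lemma shows that $I^{-1}$ is bounded on $K$.

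In the following definitions $\varepsilon$ is a formal variable, the $\Delta_j$ are held fixed, and $[\varepsilon^r]$ extracts a coefficient. Let
$$P(u)=\sum_{r=1}^{k-1}\varepsilon^r\left(\frac{\rho_r[u^r]}{r!}+\frac{\Delta_{r+1}[u^{r+1}]}{(r+1)!}+\frac{\mu_{r+2}[u^{r+2}]}{(r+2)!}\right),$$
where $\rho_r[u^r]=\rho_r[u,\dots,u]$, and similarly for the other tensors. Define
$$H_0=I^{-1}\Delta_1,\qquad H_r=I^{-1}[\varepsilon^r]\,\nabla P\Big(\sum_{s<r}\varepsilon^sH_s\Big),\qquad h=\sum_{r<k}\varepsilon^rH_r.\tag{2}$$
These are the $H_r$ of [11, Theorem 2.2].

Let $J=I_{11}$ and $S=I_{22}-I_{21}J^{-1}I_{12}$. For $y=(z,b)\in\mathbb R^{d_1}\times\mathbb R^{d_2}$, put
$$Ay=(z-J^{-1}I_{12}b,\ b),\qquad p(y)=P(h+Ay)-P(h)-\nabla P(h)[Ay].$$
The map $A$ is chosen so that $(Ay)^\top I(Ay)=z^\top Jz+b^\top Sb$.

Let $a=\min a_j$, $\bar a=\max a_j$ and $w_\varepsilon(v)=\sum_j\varepsilon^{a_j-a}v_j^{a_j}$. Write $\langle\cdot\rangle$ for the average over $\xi\sim N(0,J^{-1})$. Define $F(\varepsilon,y)=(F_\alpha,F_\beta)$ by
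$$F_{\alpha,j}=\frac{\big\langle (z_j-\xi_j)^{a_j-1}e^{p(\xi,b)}\big\rangle}{(a_j-1)\langle\xi_j^{a_j-2}\rangle},\qquad
F_\beta=\frac{\big\langle w_\varepsilon(z-\xi)\big(b-S^{-1}\nabla_bp(\xi,b)\big)e^{p(\xi,b)}\big\rangle}{\langle w_0(\xi)\rangle}.\tag{3}$$
Each integrand is expanded in $\varepsilon$ and truncated after $\varepsilon^{k-1}$ before averaging, so $F$ is a polynomial. Finally, let
$$y_0=0,\qquad y_r=-[\varepsilon^r]\,F\Big(\varepsilon,\sum_{s<r}\varepsilon^sy_s\Big).\tag{4}$$
By induction, $H_r$ is a polynomial of degree at most $r+1$ in the $\Delta_j$. Hence $[\varepsilon^r]p$ and $y_r$ have degree at most $r$.

**Theorem 1.** *Assume (Y1)–(Y4) and (R1)–(R3). A hybrid estimator exists with probability $1-O(n^{-(k-1)/2-c})$. Every hybrid estimator satisfies*
$$\sqrt n(\theta_n-\theta_0)=\sum_{r=0}^{k-1}n^{-r/2}(H_r+Ay_r)+n^{-k/2}R_n,$$
*where:*

1. *$R_n=O_p(1)$, uniformly on $K$;*
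2. *$\mathbb P(|R_n|>n^\delta)=O(n^{-(k-1)/2-c\delta})$ uniformly on $K$, for every $\delta>0$, with $c$ independent of $\delta$;*
3. *$R_n=O((\log\log n)^C)$ almost surely, and $\theta_n\to\theta_0$ almost surely.*

Probabilities are outer probabilities where necessary. For the meaning of $O_p$, Yuan refers to [5], whose full text we have not consulted. We therefore state the remainder in these three explicit senses.

The case $d_2=0$ is the Bayes estimator. In the case $d_1=0$, omit the integral and take $W=w_\varepsilon=1$ and $a=\bar a=0$. Then $\theta_n$ is the posterior mode and all $y_r$ vanish. The proof covers both cases by omitting the absent variables.

## 3. Two probability estimates

Let $Z(\theta)=\prod_if(x_i|\theta)/f(x_i|\theta_0)$. Dividing $G_n$ by the likelihood at $\theta_0$ does not affect (1), so from now on $G_n=\int W\pi Z\,d\alpha$.

**Lemma 1.** *Let $0<\gamma<1/2$, $r_n=n^{\gamma-1/2}$ and $\lambda(\theta)=n(1+|\theta|)$. For every $N$, with probability $1-O(n^{-N})$,*
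$$\int_\Lambda\ \sup_{\beta:\,|\theta-\theta_0|\ge r_n}\lambda(\theta)^NZ(\theta)\,d\alpha\le1.\tag{5}$$

*Proof.* Let $D=\{\theta\in\Theta:|\theta-\theta_0|\ge r_n/2\}$.

*Affinity.* On bounded sets, $1-\operatorname{aff}(\theta)\ge c|\theta-\theta_0|^2$. Otherwise, take a sequence along which the ratio tends to $0$, and along which $\theta$, $\theta_0$ and the direction $e$ of $\theta-\theta_0$ converge. Apply Fatou's lemma to $(\sqrt{f(x|\theta)}-\sqrt{f(x|\theta_0)})^2/|\theta-\theta_0|^2$. If the two limit points differ, this contradicts identifiability. If they agree, it gives $e^\top Ie=0$, which is also impossible.

Combining this with the decay in (Y1), we get $\operatorname{aff}^n=O(\lambda^{-L})$ on $D$ for every $L$.

*A test.* By (Y2) and convexity, the laws of the sample satisfy $\|\mathbb P_\theta-\mathbb P_{\theta'}\|_{TV}\le C\lambda(\theta)^C|\theta-\theta'|$ when $|\theta-\theta'|\le1$. Fix $L$. In each shell $D\cap\{j\le1+|\theta|<j+1\}$, choose an $(nj)^{-C-L}$-net whose size is polynomial in $nj$. Let $\mathcal E$ be the event that $Z\le1$ at every net point.

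By Markov's inequality, both $\mathbb P_{\theta_0}(Z(\theta')>1)$ and $\mathbb P_{\theta'}(Z(\theta')\le1)$ are at most $\operatorname{aff}(\theta')^n$. Sum the first bound over the net, and use the second at a net point close to $\theta$. This gives
$$\mathbb P_{\theta_0}(\mathcal E^c)=O(n^{-N}),\qquad \mathbb P_\theta(\mathcal E)=O(\lambda^{-L})\quad\text{on }D.$$

*The supremum.* Fix $\sigma$ with $\max(1,d_2)<\sigma<m$. Every $\psi\in C^1(\Omega)$ satisfies the Sobolev inequality
$$|\psi(\beta)|^\sigma\le C(1+|\beta|)^\sigma\int_\Omega\big(|\psi|^\sigma+|\nabla\psi|^\sigma\big).$$
To see this, average
$$|\psi(\beta)|\le|\psi(\beta')|+|\beta'-\beta|\int_0^1|\nabla\psi(\beta+t(\beta'-\beta))|\,dt$$
over $\beta'$ in a fixed ball in $\Omega$. By Hölder's inequality the integrand has average at most $Ct^{-d_2/\sigma}\|\nabla\psi\|_\sigma$, which is integrable in $t$.

Choose a smooth $\chi\ge0$ that vanishes off $D$, is at least $\lambda^{N+1}$ where $|\theta-\theta_0|\ge r_n$, and satisfies $\chi+|\nabla\chi|\le C\lambda^{N+2}$. Apply the inequality to $\psi=\chi Z^{1/\sigma}$ for each $\alpha$. Let $X$ be the left side of (5). A change of measure, Hölder's inequality and (R3) give
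$$\mathbb E[1_{\mathcal E}X]\le C\int_D\lambda^{(N+2)\sigma}\,\mathbb E_\theta\big[1_{\mathcal E}(1+|\nabla_\beta\log Z|^\sigma)\big]d\theta
\le C\int_D\lambda^{C_N}\,\mathbb P_\theta(\mathcal E)^{1-\sigma/m}d\theta .$$
The exponent $C_N$ does not depend on $L$. For large $L$ the right side is $O(n^{-N})$, and Markov's inequality finishes the proof. ∎

All the remaining randomness is controlled by
$$M=1+\sum_{j=1}^{k+1}|\Delta_j|+\frac1n\sum_i\Gamma(x_i).$$

**Lemma 2.** *We have $\mathbb EM\le C$, and $M=O(\sqrt{\log\log n})$ almost surely. For every $\delta>0$, $\mathbb P(M>n^\delta)=O(n^{-(k-1)/2-\delta/2})$.*

*Proof.* The first claim follows from (Y2) and (R2). The second follows from the law of the iterated logarithm and the strong law.

For the third, write an entry of $\Delta_j$, or the last term of $M$, as a sum of i.i.d. terms $X_i$. For $t\ge1$, the moment bounds give $n\mathbb P(|X_1|>t)\le Cn^{-(k-1)/2}/t$. The variables $Y_i=t^{-1}X_i1_{|X_i|\le t}$ satisfy $|Y_i|\le1$ and $|\mathbb EY_i|+\mathbb EY_i^2\le C/n$. Since $e^s\le1+s+s^2$ on $[-1,1]$, we get $\mathbb Ee^{\pm\sum Y_i}\le C$. Hence
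$$\mathbb P\Big(\Big|\sum X_i\Big|>t^2\Big)\le Cn^{-(k-1)/2}/t+Ce^{-t}.$$
Take $t=cn^{\delta/2}$. ∎

## 4. Proof of Theorem 1

Steps 1–5 are deterministic. In them we assume (5) and $M\le n^\gamma$, with $\gamma$ small and $N$ large. Write $\mathcal O(\varepsilon^s)$ for a quantity bounded by $CM^C\varepsilon^s$. The exponents that occur do not depend on $\gamma$, so we can choose $\gamma$ to make every $\mathcal O(\varepsilon)$ below tend to $0$.

### Step 1. Taylor expansion

Let $\ell(u)=\log(Z\pi)(\theta_0+\varepsilon u)-\log\pi(\theta_0)$. For $|u|\le c/\varepsilon$, Taylor's theorem gives
$$\ell(u)=\Delta_1[u]-\tfrac12u^\top Iu+P(u)+\text{error}.$$
The error and its gradient are at most $C\varepsilon^kM(1+|u|)^{k+2}$. By (2), the gradient of the polynomial part at $h$ is $\mathcal O(\varepsilon^k)$.

Let $T=n^{2\gamma}$, and call $\{|z|\le T,\ |b|\le T\}$ the *window*. On the window we therefore have
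$$\ell(h+Ay)=\ell(h)-\tfrac12z^\top Jz-\tfrac12b^\top Sb+Q(y),$$
where
$$|Q-p|+|\nabla(Q-p)|\le C\varepsilon^k(M+|y|)^C,\qquad |p|+|\nabla p|\le C\varepsilon(M+|y|)^C.\tag{6}$$
For small $\gamma$, the functions $p$, $Q$ and $\nabla Q$ are thus bounded by $1$ on the window. Also $|h|\le CM$, and $\ell(h)=\frac12H_0^\top IH_0+\mathcal O(\varepsilon)\ge-1$.

### Step 2. Truncation

Use the coordinates $\theta=\theta_0+\varepsilon(h+Ay)$. If $(\alpha',\beta)$ and $(\alpha,\beta)$ have coordinates $(z,b)$ and $(\xi,b)$, then $\alpha'-\alpha=\varepsilon(z-\xi)$. Let $G(z,b)$ be $G_n$ divided by
$$\varepsilon^{a+d_1}\pi(\theta_0)e^{\ell(h)}\int e^{-\xi^\top J\xi/2}d\xi .$$
This divisor is at least $c\varepsilon^{a+d_1}$.

Let $g$ be the contribution of the window to the integral $G$. Thus $g=0$ for $|b|>T$. For $(z,b)$ in the window,
$$g(z,b)=e^{-b^\top Sb/2}\big\langle w_\varepsilon(z-\xi)\,e^{Q(\xi,b)}1_{|\xi|\le T}\big\rangle.\tag{7}$$
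Outside the window, $|h+Ay|\ge cT-CM\ge n^\gamma$. Put $\eta=\varepsilon^{k+\bar a}$. Since $W$ and $\pi$ have polynomial growth, (5) with $N$ large gives
$$0\le G-g\le\eta^2\qquad\text{for all }\beta\text{ and all }|\alpha'-\alpha_0|\le1.\tag{8}$$

### Step 3. The estimator is close to an almost critical point of $g$

The average in (7) equals $\sum_j\varepsilon^{a_j-a}\phi_j$, where
$$\phi_j(z_j,b)=\big\langle(z_j-\xi_j)^{a_j}e^{Q(\xi,b)}1_{|\xi|\le T}\big\rangle .$$
Since $|Q|,|\nabla Q|\le1$, we have $\phi_j\ge c$ and $\partial_{z_j}^2\phi_j\ge c$. For the same reason, $\phi_j$, $\partial_{z_j}\phi_j$ and $\nabla_b\partial_{z_j}\phi_j$ are bounded for bounded $z_j$.

So for $|b|\le T$, the function $g(\cdot,b)$ has a unique minimizer $z^*(b)$, and it is bounded. By the implicit function theorem, $z^*$ has a bounded continuous derivative. The minimum value $V(b)=g(z^*(b),b)$ satisfies $V(0)\ge c$ and $V(b)\le Ce^{-b^\top Sb/2}$.

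*Minimizing in $z$.* Fix a constant $B$ and let $|b|\le B$. On the sphere $|z-z^*(b)|=\varepsilon^k$, (8) gives
$$G(z,b)\ge V(b)+c_B\varepsilon^{2k+\bar a}>V(b)+\eta^2\ge G(z^*(b),b).$$
Since $G(\cdot,b)$ is convex, it has a minimizer, and all its minimizers lie inside this sphere. Consequently $\underline G(b)=\inf_zG(z,b)$ satisfies
$$V\le\underline G\le V+\eta^2\qquad\text{on }|b|\le B.\tag{9}$$

*Maximizing in $b$.* For every $b$, (8) gives $\underline G(b)\le Ce^{-b^\top Sb/2}+\eta^2$: take $z=z^*(b)$ if $|b|\le T$, and $\alpha'=\alpha_0$ otherwise. Since $\underline G(0)\ge c$, we can fix $B$ so that $\underline G(b)<\underline G(0)$ for $|b|\ge B-1$.

By (5) and dominated convergence, $G_n$ is continuous. Hence $\underline G$ is upper semicontinuous and attains its maximum. So hybrid estimators exist, and the coordinates $\hat y=(\hat z,\hat b)$ of any of them satisfy $|\hat b|\le B-1$.

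Let $b^*$ maximize $V(b)-|b-\hat b|^2$ on $|b|\le B$. By (9),
$$V(b^*)-|b^*-\hat b|^2\ge V(\hat b)\ge\underline G(\hat b)-\eta^2\ge V(b^*)-\eta^2 .$$
Thus $|b^*-\hat b|\le\eta$. So $b^*$ is an interior point and $\nabla V(b^*)=2(b^*-\hat b)$. The bounded point $y^*=(z^*(b^*),b^*)$ therefore satisfies
$$|\hat y-y^*|\le C\varepsilon^k,\qquad \partial_{z_j}\phi_j(y^*)=0,\qquad |\nabla_bg(y^*)|=|\nabla V(b^*)|\le2\varepsilon^k.\tag{10}$$

### Step 4. The polynomial equation

Up to factors that are bounded and have bounded inverses, $\partial_{z_j}\phi_j$ and $\nabla_bg$ are the numerators in (3), with $Q$ in place of $p$ and with the cutoff $1_{|\xi|\le T}$.

Replace $Q$ by $p$, replace $e^p$ by $\sum_{i<k}p^i/i!$, and drop the terms of order $\varepsilon^k$ and higher. By (6) and $|p|,|Q|\le1$, this changes each integrand by at most $C\varepsilon^k(M+|\xi|)^C$. The integrands are now polynomials in $\xi$, so the Gaussian tail bound shows that removing the cutoff costs $\mathcal O(\varepsilon^k)$. Hence (10) gives
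$$F(\varepsilon,y^*)=\mathcal O(\varepsilon^k).\tag{11}$$

### Step 5. Solving it

At $\varepsilon=0$ we have $p=0$, and odd Gaussian moments vanish. By the binomial theorem, each coordinate of $F(0,y)$ is therefore the same coordinate of $y$ multiplied by
$$1+(\text{a nonnegative combination of the powers }z_j^2,z_j^4,\dots).$$
This has two consequences.

First, $|y^*|\le|F(0,y^*)|=\mathcal O(\varepsilon)$, by (11).

Second, every monomial of $\Phi(y)=y-F(\varepsilon,y)$ contains $\varepsilon$ or has degree at least two in $y$. So $\Phi$ has Lipschitz constant $\mathcal O(\varepsilon)\le\frac12$ on a ball of radius $\mathcal O(\varepsilon)$ about $0$. For the same reason, (4) says exactly that $\bar y=\sum_{r<k}\varepsilon^ry_r$ solves $F=0$ modulo $\varepsilon^k$. Thus $\bar y=\mathcal O(\varepsilon)$ and $F(\varepsilon,\bar y)=\mathcal O(\varepsilon^k)$.

Subtracting the last relation from (11),
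$$|y^*-\bar y|\le|\Phi(y^*)-\Phi(\bar y)|+\mathcal O(\varepsilon^k)\le\tfrac12|y^*-\bar y|+\mathcal O(\varepsilon^k).$$
By (10), $\sqrt n(\theta_n-\theta_0)=h+A\hat y=h+A\bar y+\mathcal O(\varepsilon^k)$. In other words,
$$|R_n|\le CM^C.\tag{12}$$

### Step 6. Probabilities

Lemmas 1 and 2, with (12) and the Borel–Cantelli lemma, give existence, claims 1 and 3, and claim 2 for small $\delta$.

For arbitrary $\delta$ it suffices to extend (12) to $n^\gamma<M\le n^\delta$, with $N$ large in terms of $\delta$. In this range $n\le M^{1/\gamma}$, so we need only show that $\theta_n$ is bounded.

On the ball $|\alpha-\alpha_0|\le n^{-2-\delta}$ we have $|\log Z(\alpha,\beta_0)|\le CnM|\alpha-\alpha_0|\le1$. Also $W(v)\ge c\min(1,|v|)^{\bar a}$. Hence
$$G_n(\alpha_0,\hat\beta)\ge\inf_{\alpha'}G_n(\alpha',\beta_0)\ge n^{-C_\delta}.$$
By (5), more than half of the integral $G_n(\alpha_0,\hat\beta)$ comes from $|\theta-\theta_0|<r_n$. In particular $|\hat\beta-\beta_0|<r_n$. On that region $W(\alpha'-\alpha)>2W(\alpha_0-\alpha)$ whenever $|\alpha'-\alpha_0|\ge1$, so $|\check\alpha-\alpha_0|<1$. ∎

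## 5. Why the printed statement must be corrected

Nothing in this section is used in the proof of Theorem 1.

### 5.1 The coefficients

Let $\tau(y)=\mu_3[(Ay)^3]/6$. Then $[\varepsilon]p$ is $\tau$ plus a quadratic form, and the quadratic form drops out of (4) by parity. So $y_1=(q,\kappa)$, where
$$q_j=\frac{\langle\xi_j^{a_j-1}\tau(\xi,0)\rangle}{(a_j-1)\langle\xi_j^{a_j-2}\rangle},\qquad
\kappa=S^{-1}\frac{\langle w_0(\xi)\nabla_b\tau(\xi,0)\rangle}{\langle w_0(\xi)\rangle}.$$
In [11, Theorem 2.4 and Fact (iv)], the coefficient of $n^{-1/2}$ has the same $\beta$-component as $H_1$. The term $\kappa$ is missing.

This can be checked directly. Take the model $N(\alpha,\beta)$ on $\mathbb R\times(1,2)$, with $\pi=1$ and $W(v)=v^2$. With $s=\sum(x_i-\bar x)^2$,
$$G_n(\alpha',\beta)\propto\big((\alpha'-\bar x)^2+\beta/n\big)\,\beta^{-(n-1)/2}e^{-s/(2\beta)}.$$
With probability tending to one, both orders of optimization give the saddle point $(\bar x,\ s/(n-3))$. The printed theorem with $k=2$ would give $\sqrt n(\hat\beta-s/n)=O_p(n^{-1})$. In fact this quantity is asymptotic to $3\beta_0n^{-1/2}$. Our formula gives $\kappa=3\beta_0$, as it should.

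### 5.2 Other readings of the definition

Reversing the order of optimization in (1) can destroy even the leading term. Take $N(\theta,I^{-1})$ in the plane, with flat prior and squared loss. For $(t,b)=\sqrt n((\alpha',\beta)-\bar x)$,
$$G_n\propto\big((t+I_{12}b/J)^2+1/J\big)e^{-Sb^2/2}.$$
The supremum over $b$ is smallest at $t=0$. If $2I_{12}^2>JS$, it is then attained only at fixed nonzero values of $b$.

Yuan's proof, in its equation (A.10), uses a different pair of conditions:
$$\check\alpha\ \text{ minimizes }G_n(\cdot,\hat\beta),\qquad\nabla_\beta\log(Z\pi)(\check\alpha,\hat\beta)=0.\tag{13}$$
Our argument covers this estimator too. Put $\partial=\nabla_b+I_{21}J^{-1}\nabla_z$.

**Proposition 2.** *Keep the hypotheses of Theorem 1, and replace $F_\beta$ by*
$$b+S^{-1}\big(I_{21}(z-F_\alpha)-\partial p(y)\big).$$
*For each fixed $B>0$, the conclusions of Theorem 1 then hold for the solutions of (13) whose coordinates satisfy $|y|\le B$. In particular, every $\sqrt n$-consistent solution has $R_n=O_p(1)$.*

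*Proof.* By Step 3, $|z-z^*(b)|\le\varepsilon^k$, so Step 4 gives $F_\alpha=\mathcal O(\varepsilon^k)$. The second equation in (13) reads $b=S^{-1}(\partial Q-I_{21}z)$, so the new $F_\beta$ is also $\mathcal O(\varepsilon^k)$. These relations give first $z=\mathcal O(\varepsilon)$ and then $b=\mathcal O(\varepsilon)$. The contraction in Step 5 now yields (12). When $M>n^\gamma$, (12) follows directly from $|y|\le B$.

For existence, note that the minimizer $z(b)$ of $G(\cdot,b)$ is unique by strict convexity of $g$ on the window, and hence continuous. Apply Brouwer's theorem to $b\mapsto S^{-1}(\partial Q(z(b),b)-I_{21}z(b))$ on $|b|\le1$. ∎

Here $y_1=(q,-S^{-1}I_{21}q)$. This agrees with the printed coefficient when $I$ is diagonal, and contradicts it whenever $I_{21}q\ne0$. For example, observe an exponential variable of rate $\alpha\in(1,2)$ and an independent $N(\alpha+\beta,1)$ variable, and use squared loss. Then $I_{21}=1$ and $q=\alpha_0^{-3}J^{-2}$.

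### 5.3 The hypotheses

We show that none of (R1)–(R3) can be omitted, even if all of Yuan's (B1)–(B10) are kept.

Take $d_1=1$, $\Theta=\mathbb R^{1+d_2}$, flat prior and squared loss. An observation consists of an $N(\theta,\mathrm{Id})$ vector and an independent pair $(s,\zeta)$. The *level* $s\in\{1,2,\dots\}$ has a fixed law. Given $s$, the point $\zeta$ of the torus $\mathbb R^{d_2}/\mathbb Z^{d_2}$ has density proportional to
$$1+\nu_s\,\psi\big((\zeta-\varphi_s(\beta))/\omega_s\big),\qquad\omega_s=\exp(-10^s).$$
Here $\psi$ is a smooth bump supported in the unit ball, with $0\le\psi\le\psi(0)=1$. Adding a uniform variable to $s$ gives a Lebesgue density. Since $G_n$ factorizes, $\hat\beta$ is the maximum likelihood estimator.

In the choices below, the derivatives of the bump term up to order $k+2$ are $O(\omega_s^{-C_k})$. They vanish outside an event of conditional probability $O(\omega_s^{d_2-1})$. So (B1)–(B10) hold once $d_2$ is large in terms of $k$.

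**Without (R3).** Give level $s$ probability $2^{-s}$, and let $\nu_s=1/\omega_s$. Let $\varphi_s(\beta)=\varphi(\beta-se_1)$, where $\varphi$ is smooth, compactly supported and onto the torus.

On a compact parameter set only finitely many levels matter. So (R2) holds, and $\sup\log Z=O_p(n)$ there. The largest level in the sample is $s=\log_2n+O_p(1)$. At the peak of that observation's bump, with $\alpha=\alpha_0$, we have $\log Z\ge10^s-O_p(ns^2)\gg n$. Hence $|\hat\beta|\to\infty$ in probability.

**Without (R1).** Modify this example so that $\Omega$ consists of a small ball about $\beta_0=0$ and finitely many small separated balls near each $se_1$. Let $\varphi_s$ be constant on each ball. Its values should be sufficiently dense in the torus on the balls near $se_1$, and zero elsewhere. The score is now Gaussian, so (R2) and (R3) hold. Maximizers over $\bar\Omega$ still diverge.

**Without (R2).** Give level $s$ probability proportional to $\omega_s^{1/2}$. Let $\nu_s=\omega_s^3$ and $\varphi_s(\beta)=\beta/\omega_s^2$. The score is Gaussian plus a bounded term, so (R3) holds. Take $k=12$, $\omega=\omega_s$ and $n=\lfloor\omega^{-1/2}\rfloor$, and let $s\to\infty$.

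With probability bounded below, one observation has level $s$ and all others have lower levels. Condition on this event. That observation's bumps are balls of radius $\omega^3$, centred on an almost uniformly shifted lattice of spacing $\omega^2$. With probability tending to one they miss $\beta_0$, and then the shift does not affect the $\Delta_j$.

An expansion in the $\Delta_j$ would locate $\hat\beta$ to within $O_p(n^{-13/2})=o_p(\omega^3)$. So, with probability tending to one, $\hat\beta$ would also miss these bumps. It would then be a critical point of the rest of the log-likelihood, whose Hessian is $O(n\omega_{s-1}^{-3})=O(\omega^{-0.8})$. Moving to the nearest peak would lose $O(\omega^{3.2})$ and gain $\log(1+\omega^3)$. This contradicts maximality.
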